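\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite,fullpage}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}_N}
\newcommand{\tr}{\operatorname{tr}}
\title{The exact moduli space metric for hyperbolic vortices\\ with a magnetic impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the metric on the whole moduli space of $N$ BPS vortices on hyperbolic space with a delta-function magnetic impurity, for every $N$ and every real strength $\alpha>-1$. Its K\"ahler potential is a finite sum of logarithms, obtained from a Legendre transform of Toeplitz determinants. For $N\geq3$ the formula is new even without an impurity. On both flat and hyperbolic space we also prove that the metrics of smooth impurities converge, with all derivatives, in the delta-function limit, and that the limiting metrics have no bounded orbits.
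\end{abstract}

\section{Introduction}
Cockburn, Krusch and Muhamed \cite{CKM} studied the slow motion of BPS vortices near the magnetic impurities of Tong and Wong \cite{TW}. They argued that a delta-function impurity of strength $\alpha>0$ acts as $\alpha$ pinned vortices, and supported this with one-vortex numerics on flat space. On hyperbolic space they obtained the exact metric for $N$ vortices forming a regular polygon around the impurity. These configurations fill one of the $N$ complex dimensions of the moduli space. Our aim is to find the metric on all of it.

Static solutions with smooth impurities were constructed in \cite{HY}, scattering was simulated in \cite{AK}, and the exact solutions of \cite{CKM} were extended to other integrable vortex equations in \cite{GR}. On compact surfaces, delta-function impurities correspond to the parabolic singularities of \cite{BB}, where the volume of the moduli space was computed. Explicit metrics remain scarce even without impurities. Witten solved the hyperbolic vortex equations for all $N$ \cite{W}, but Strachan's calculation of the metric \cite{St} covers only $N\leq2$. Krusch and Speight \cite{KS}, who found the polygon metrics used in \cite{CKM}, describe the general calculation as intractable for $N\geq3$. Chen and Manton \cite{CM} expressed the K\"ahler potential as a regularised Liouville action, which to our knowledge has not been evaluated.

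Our main result is the following. Let $\alpha>-1$, and let $z_1,\dots,z_N$ be any vortex positions in the unit disc. There are a unique $c>0$ and a unique unordered list $\beta_1,\dots,\beta_N$ in the disc such that
\begin{equation}\label{rel}
\alpha+1+\sum_{i=1}^N\frac{1-|\beta_i|^2}{|z-\beta_i|^2}
=c\,\frac{\prod_r|z-z_r|^2}{\prod_i|z-\beta_i|^2}\qquad\text{for all }|z|=1 .
\end{equation}
\emph{The moduli space metric is $4\pi\sum_{r,s}\partial_{z_r}\partial_{\bar z_s}K\,dz_r\,d\bar z_s$, where}
\begin{equation}\label{K}
K=2(N+\alpha+1)\log c-2\sum_{i,j=1}^N\log(1-\beta_i\bar\beta_j)+\sum_{r,s=1}^N\log(1-z_r\bar z_s).
\end{equation}
The relation \eqref{rel} is a finite algebraic system, so no differential equation or integral remains. We also obtain a matrix formula for the metric which is valid at coincident vortices, prove completeness, and find the limit $\alpha\to\infty$ for every $N$.

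Section 2 treats flat and hyperbolic space together and proves that the delta-function limit exists. Section 3 derives \eqref{K} and its consequences. Section 4 shows that there are no bound orbits, extending a recent convexity result of Li and Orriols \cite{LO}. Section 5 lists some remaining questions.

\section{Vortices with magnetic impurities}
\subsection{Previous work}
Let $X$ be the plane with $\Omega=1$, or the unit disc with $\Omega=8/(1-|z|^2)^2$, and give it the metric $\Omega\,dz\,d\bar z$. For the disc, ``at infinity'' means $|z|\to1$. With an impurity $\sigma$ the Bogomolny equations are \cite{TW,CKM}
\[
D_{\bar z}\phi=0,\qquad F_{12}=\tfrac12\Omega(1+\sigma-|\phi|^2).
\]
They reduce to an equation of Taubes type \cite{JT} for $f=\log|\phi|^2$:
\begin{equation}\label{taubes}
\nabla^2f+\Omega(1+\sigma-e^f)=4\pi\sum_{r=1}^N\delta^2(z-z_r),\qquad f\to0\text{ at infinity}.
\end{equation}
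We allow impurities of the form
\begin{equation}\label{class}
\Omega\sigma=\Omega\sigma_0-4\pi\alpha\,\delta^2(z),\qquad\alpha>-1,
\end{equation}
where $\sigma_0$ is smooth and tends to zero at infinity. The case $\sigma_0=0$ is the delta-function impurity of strength $\alpha$.

We encode the positions in $p(z)=\prod_r(z-z_r)$, and require $f-\log|p|^2-\alpha\log|z|^2$ to be continuous. The monic polynomials of degree $N$ with all zeros in $X$ form an open set $\M\subset\mathbf C^N$. A tangent vector is a polynomial $q$ of degree less than $N$, and $\partial_q$ denotes the holomorphic derivative in that direction.

Slow motion is modelled by geodesics of the metric defined by the kinetic energy \cite{M}. A variation preserving $D_{\bar z}\phi=0$ has the form $\dot\phi=\phi\eta$, $\dot A_{\bar z}=-i\partial_{\bar z}\eta$. It moves $p$ in the direction $q$ if $\eta-q/p$ is regular. Here and below, derivatives of $\eta$ are taken away from the zeros of $p$. Samols \cite{Sa} showed that Gauss's law and the linearised second Bogomolny equation combine into
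\begin{equation}\label{lin}
\nabla^2\eta=\Omega e^f\eta .
\end{equation}
The squared length $g(q,q)$ is twice the kinetic energy of this solution, namely
\begin{equation}\label{E}
E(\eta)=\int_X\left(\Omega e^f|\eta|^2+4|\partial_{\bar z}\eta|^2\right)d^2x .
\end{equation}
Neither \eqref{lin} nor \eqref{E} contains $\sigma$ explicitly, so both make sense for delta-function impurities.

\subsection{Static solutions}\label{static}
We need existence and stability of solutions for the whole class \eqref{class}. Let $G(z,z')$ be the decaying Green's function of $-\nabla^2+\Omega$. In terms of the distance $d$, it is $K_0(d)/2\pi$ on the plane and $Q_1(\cosh(d/\sqrt2))/2\pi$ on the disc, where $K_0$ and $Q_1$ are Bessel and Legendre functions. It is positive, differs from $-\frac1{2\pi}\log|z-z'|$ by a continuous function, and satisfies $\int G\,\Omega\,d^2x'=1$. We write $Gu=\int G(\cdot,z')u(z')\Omega(z')\,d^2x'$.

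Fix $\ell\in(1,2)$ with $\ell\alpha>-1$. Let $Y$ be the Banach space of functions which are in $L^\ell$ on $|z|<1/2$, are in $L^\infty$ elsewhere, and tend to zero at infinity. Let $C_0$ be the space of continuous functions tending to zero at infinity. Then $G:Y\to C_0$ is bounded. For $u\in Y$ the map $v\mapsto G(uv)$ is compact on $C_0$. This follows from the Arzel\`a--Ascoli theorem when $u$ has compact support, and by approximation in general.

Put $U=G\sigma$. Since $U-\alpha\log|z|^2$ is continuous, both $U$ and $e^U-1$ lie in $Y$. Choose a smooth compactly supported cutoff $\chi$, equal to $1$ on an open disc containing the zeros of $p$, and write
\[
f=\chi\log|p|^2+U+w .
\]
Then \eqref{taubes} becomes
\begin{equation}\label{w}
\nabla^2w=\Omega\,(We^w-1-V),\qquad w\in C_0,
\end{equation}
where
\[
W=|p|^{2\chi}e^U,\qquad
V=U+\Omega^{-1}\Big(\nabla^2(\chi\log|p|^2)-4\pi\sum_r\delta^2(z-z_r)\Big).
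\]
Both $W-1$ and $V$ lie in $Y$.

To solve \eqref{w}, take a compact disc outside which $|W-1|\le1/4$ and $|V|\leq1/4$. Set $m=\Omega(1+W+|V|)$ on this disc. Since $X$ has infinite area, we can extend $m$ with compact support so that $-\Omega/4\leq m\leq0$ outside the disc and $\int m\,d^2x=0$. The logarithmic potential of $m$ is then bounded. Adding a constant gives a bounded function $w_+\geq1$ with $-\nabla^2w_+=m$.

The functions $w_+$ and $-w_+$ are a supersolution and a subsolution of the equation in \eqref{w}. Inside the disc this is immediate, and outside it follows from
\[
-\tfrac14+\tfrac34e-\tfrac54>0,\qquad \tfrac14+\tfrac54e^{-1}-\tfrac34<0 .
\]
Solving Dirichlet problems on an exhaustion of $X$ gives a solution with $|w|\leq w_+$. Suppose its upper limit at infinity were positive. Choose points realising this limit and move them to the origin by isometries. A subsequence of the translated functions converges to a solution of $\nabla^2w=\Omega(e^w-1)$ with a positive maximum, which is impossible. A negative lower limit is excluded in the same way, so $w\in C_0$.

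Now let $f$ and $f'$ be solutions with the same $p$ and with impurities $\sigma\leq\sigma'$. On the open set where $f-f'$ is positive it is subharmonic, and it tends to zero at the boundary of this set and at infinity. Hence
\begin{equation}\label{comp}
\sigma\leq\sigma'\quad\Longrightarrow\quad f\leq f' .
\end{equation}
In particular the solution is unique, and $\M$ is the moduli space.

Finally, write \eqref{w} as $w+G(We^w-1-V-w)=0$. The left side is a smooth $C_0$-valued function of $p$, $(U,e^U-1)\in Y\times Y$ and $w\in C_0$, where we treat $U$ and $e^U-1$ as independent variables. Its derivative in $w$ is $v\mapsto v+G((e^f-1)v)$, a compact perturbation of the identity. An element of the kernel solves $\nabla^2v=\Omega e^fv$, so it vanishes by the maximum principle. By the implicit function theorem, \emph{$w$ depends smoothly on $p$ and $(U,e^U-1)$.}

\subsection{Moduli space metrics}\label{metrics}
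Let $\eta_0=\chi q/p$, and let $H$ be the completion of $C_c^\infty(X)$ in the norm given by $\int(|\nabla v|^2+\Omega|v|^2)\,d^2x$. For $v\in H$ we have $E(v)=\int(|\nabla v|^2+\Omega e^f|v|^2)\,d^2x$. This defines an equivalent norm, because $e^f$ is locally in $L^\ell$ and tends to $1$ at infinity. So $E$ has a unique critical point on $\eta_0+H$, which is its minimum. Its Euler--Lagrange equation is \eqref{lin}, and therefore
\begin{equation}\label{min}
g(q,q)=\min_{\eta\in\eta_0+H}E(\eta).
\end{equation}
Together with \eqref{comp}, this shows that the metric is monotonic in the impurity:
\begin{equation}\label{mono}
\sigma\leq\sigma'\quad\Longrightarrow\quad g\leq g' .
\end{equation}

The minimiser $\eta=\eta_0+v$ satisfies $(-\nabla^2+\Omega e^f)v=\nabla^2\eta_0-\Omega e^f\eta_0$. The right side has compact support and lies in $L^\ell$, so local elliptic estimates give $v\in C_0$. Differentiating \eqref{w} shows that $\partial_qw$ solves the same equation, and hence $v=\partial_qw$. Since $\eta$ is $E$-orthogonal to $v$, an integration by parts gives
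\begin{equation}\label{local}
g(q,q)=\int_X\left(\Omega e^f\bar\eta_0-\nabla^2\bar\eta_0\right)(\eta_0+\partial_qw)\,d^2x .
\end{equation}
The integrand has compact support, and near the zeros of $p$ it equals $\Omega e^Ue^w\bar q\,(q+p\,\partial_qw)$. Thus \emph{$g$ depends smoothly on $p$ and $(U,e^U-1)$.} This includes configurations where vortices meet each other or the impurity.

Suppose that the $z_r$ are distinct and non-zero. Substituting \eqref{lin} into \eqref{local} and applying Green's formula gives $g(q,q)=4\pi\sum_r\dot{\bar z}_r\,\partial_{\bar z}v(z_r)$, where $q/p=-\sum_r\dot z_r/(z-z_r)$. The origin contributes nothing, since \eqref{lin} holds across it. Using \eqref{taubes} at $z_r$, we recover the formula of Strachan and Samols \cite{St,Sa} in the form given in \cite{CKM}:
\begin{equation}\label{samols}
g=\pi\sum_{r,s}\left(\Omega(z_r)(1+\sigma_0(z_r))\delta_{rs}+2\frac{\partial\bar b_s}{\partial z_r}\right)dz_r\,d\bar z_s,
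\qquad b_r=2\,\partial_z\left(f-\log|z-z_r|^2\right)\Big|_{z=z_r}.
\end{equation}
As usual, this formula implies that the Hermitian metric $g$ is K\"ahler.

\subsection{The delta-function limit}\label{limit}
Write $g_\alpha$ for the metric of the delta-function impurity, whose potential is $U=-4\pi\alpha G(\cdot,0)$. Let $S$ be any real Schwartz function, with no condition on its sign or symmetry, and consider the smooth impurities
\begin{equation}\label{scaled}
\Omega\sigma_\epsilon=\epsilon^{-2}S(z/\epsilon),\qquad\int_{\mathbf C}S\,d^2x=-4\pi\alpha,\qquad\alpha>-1 .
\end{equation}
These include the Gaussians used in \cite{CKM}. Let $U_\epsilon=G\sigma_\epsilon$.

Outside any neighbourhood of the origin $\sigma_\epsilon\to0$ uniformly. Since $\int G\,\Omega\,d^2x'=1$, this part of $\sigma_\epsilon$ contributes $o(1)$ to $U_\epsilon$. The remaining part is $-4\pi\alpha\delta^2$ in the limit and has bounded total variation, so $U_\epsilon\to U$ uniformly outside any neighbourhood of the origin. The logarithmic potential of $S$ is $\alpha\log(1+|z|^2)+O(1)$. By scaling, for $|z|<1/2$ we have
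\[
U_\epsilon(z)=-\frac1{2\pi}\int_{\mathbf C}\log|z-\epsilon z'|\,S(z')\,d^2x'+O(1)=\alpha\log(|z|^2+\epsilon^2)+O(1),
\]
uniformly in $\epsilon\leq1$. In this disc, therefore, $e^{U_\epsilon}\leq C(1+|z|^{2\alpha})$ and $|U_\epsilon|\leq C(1+\lvert\log|z|\rvert)$. Dominated convergence gives $(U_\epsilon,e^{U_\epsilon}-1)\to(U,e^U-1)$ in $Y\times Y$.

Section \ref{metrics} now gives the following result. \emph{On flat and hyperbolic space, for every $N$ and every $\alpha>-1$, the metrics of the impurities \eqref{scaled} converge to $g_\alpha$ with all derivatives, uniformly on compact subsets of $\M$.}

When $\alpha$ is a positive integer, $f$ is the impurity-free solution for the polynomial $z^\alpha p$. By \eqref{min}, $g_\alpha$ is then the $(N+\alpha)$-vortex metric restricted to configurations with $\alpha$ vortices at the origin. This proves the convergence seen numerically in \cite{CKM}. We show in section \ref{examples} that on hyperbolic space the condition $\alpha>-1$ cannot be relaxed.

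\section{Hyperbolic vortices with a delta-function impurity}
\subsection{Exact solutions}
Throughout this section $X$ is the disc, $\sigma_0=0$ and $\nu=\alpha+1>0$. For $P=\prod_i(z-\beta_i)\in\M$ write $P^*=\prod_i(1-\bar\beta_iz)$. The solutions of \cite{W,CKM} are
\begin{equation}\label{exact}
e^f=\frac{(1-|z|^2)^2|h'|^2}{(1-|h|^2)^2},\qquad h=z^\nu\frac{P}{P^*}.
\end{equation}
On the unit circle, $zh'/h$ is the positive function
\[
\rho=\nu+\sum_i\frac{1-|\beta_i|^2}{|z-\beta_i|^2},
\]
and $\rho|P|^2$ is a trigonometric polynomial of degree at most $N$. By the Fej\'er--Riesz theorem there are unique $c>0$ and $p\in\M$ with
\begin{equation}\label{key}
\rho\,|P|^2=c\,|p|^2\qquad\text{on }|z|=1 .
\end{equation}
This is \eqref{rel}. Multiplying by $z^N$ turns it into the polynomial identity $\nu PP^*+z(P'P^*-P{P^*}')=c\,pp^*$, so that
\begin{equation}\label{hprime}
h'=c\,z^\alpha\,\frac{p\,p^*}{(P^*)^2}.
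\end{equation}
Thus $f-\log|p|^2-\alpha\log|z|^2$ is continuous, also when $-1<\alpha<0$. Moreover $f$ extends smoothly to $|z|=1$ and vanishes there, because $|h|=1$ and $\partial_{|z|}|h|=|h'|=\rho$ on the circle. So \eqref{exact} is the solution of section \ref{static} for the polynomial $p$.

Since $h'(z_r)=0$, the factor $1-|h|^2$ does not contribute to $b_r$. For distinct non-zero positions, \eqref{hprime} gives
\begin{equation}\label{b}
\frac{b_r}2=\frac\alpha{z_r}+\sum_{s\neq r}\frac1{z_r-z_s}-\frac{2\bar z_r}{1-|z_r|^2}
-\sum_s\frac{\bar z_s}{1-z_r\bar z_s}+2\sum_i\frac{\bar\beta_i}{1-z_r\bar\beta_i}.
\end{equation}
The difficulty in using \eqref{samols} is that the $\beta_i$ are implicit, non-holomorphic functions of the $z_r$. We shall show that \eqref{key} is the critical point equation of a concave function, and that the last sum in \eqref{b} is a derivative of its maximum value.

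\subsection{A variational problem for Toeplitz determinants}
For $\alpha=0$, finding $P$ from $p$ is the problem of finding a Blaschke product with given critical points, which was solved by Heins \cite{He}. Semmler and Wegert \cite{SW} related it to a moment problem on the line, and the log-determinant duality between moment matrices and positive polynomials is due to Nesterov \cite{Ne}. We use a version of this duality on the circle, deformed by $\alpha$.

Let $t=(t_k)_{|k|\leq N}$ satisfy $t_{-k}=\bar t_k$, and define a linear functional on trigonometric polynomials of degree at most $N$ by $L(z^k)=t_k$. Introduce the Toeplitz matrices
\[
T=(t_{j-k})_{0\leq j,k\leq N},\qquad\hat T=(t_{j-k})_{0\leq j,k\leq N-1}.
\]
Let $\mathcal C$ be the open convex cone on which $T$ is positive definite. For $t\in\mathcal C$, $L$ defines an inner product on polynomials of degree at most $N$. Let $P$ be the monic orthogonal polynomial of degree $N$, and put $c=L(|P|^2)=\det T/\det\hat T$.

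We use the Bernstein--Szeg\H o theorem \cite[\S1.7]{Si}. It states that $t\mapsto(c,P)$ is a bijection from $\mathcal C$ to $(0,\infty)\times\M$, with inverse
\begin{equation}\label{BS}
t_k=c\left\langle z^k/|P|^2\right\rangle,\qquad|k|\leq N,
\end{equation}
where $\langle\cdot\rangle$ is the average over the unit circle. Now define
\[
\Psi(t)=\nu\log\det T-\alpha\log\det\hat T,
\qquad
\Lambda(p)=\sup_{t\in\mathcal C}\left(\Psi(t)-L(|p|^2)\right).
\]

The Hessian of $\log\det T$ is negative definite, and the same holds for $\Psi$. For $\alpha\leq0$ this follows from the concavity of $\log\det\hat T$. For $\alpha>0$ write $\Psi=\log\det T+\alpha\log c$. Here $c$ is concave, being the minimum of the linear functions $L(|R|^2)$ over monic $R$ of degree $N$.

The supremum is attained. Let $\mu>0$ be the minimum of $|p|^2$ on the circle. By the Fej\'er--Riesz theorem $|p|^2-\mu$ is the squared modulus of a polynomial of degree at most $N$, so $L(|p|^2)\geq\mu t_0$. Also
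\[
\Psi=\sum_{k<N}\log c_k+\nu\log c_N,
\]
where $c_k\leq t_0$ is the squared norm of the monic orthogonal polynomial of degree $k$. On a superlevel set of $\Psi-L(|p|^2)$ it follows that $t_0$ is bounded, and hence so is every $|t_k|\leq t_0$. Since $\nu>0$, each $c_k$ is then bounded away from zero, and so is $\det T=\prod_kc_k$. The superlevel sets are therefore compact. Hence there is exactly one critical point, it is the maximum, and it depends smoothly on $p$.

To identify this point, consider the polynomials
\[
e_k=\sqrt{\frac{1-|\beta_k|^2}{c}}\;\prod_{j<k}(z-\beta_j)\prod_{j>k}(1-\bar\beta_jz),\qquad k=1,\dots,N .
\]
The functions $\sqrt c\,e_k/P^*$ are the Takenaka--Malmquist functions, which are orthonormal on the circle by Cauchy's formula. By \eqref{BS}, the $e_k$ form an $L$-orthonormal basis of the polynomials of degree less than $N$. Adding $P/\sqrt c$ gives one for degree at most $N$. The variation of the logarithm of a Gram determinant is the trace of the variation in an orthonormal basis, so
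\[
\delta\Psi=\delta L\Big(\sum_{k=1}^N|e_k|^2+\frac\nu c|P|^2\Big)=\delta L\Big(\frac{\rho|P|^2}{c}\Big).
\]
The critical point equation $\delta\Psi=\delta L(|p|^2)$ is thus exactly \eqref{key}. Hence \emph{for each $p\in\M$, equation \eqref{key} has a unique solution $(c,P)$, and it depends smoothly on $p$.}

It remains to evaluate the maximum. The polynomials $P^*/(1-\bar\beta_kz)$ have Gram matrix $c/(1-\bar\beta_j\beta_k)$. Their coefficient matrix has determinant of modulus $\prod_{j<k}|\beta_j-\beta_k|$. Cauchy's determinant formula then gives
\[
\det\hat T=c^N\prod_{i,j}(1-\beta_i\bar\beta_j)^{-1},
\]
first for distinct $\beta_i$ and then in general by continuity. At the critical point $L(|p|^2)=\langle\rho\rangle=N+\nu$. Since $\Psi=\log\det\hat T+\nu\log c$, we find
\begin{equation}\label{Lambda}
\Lambda=(N+\nu)\log c-\sum_{i,j}\log(1-\beta_i\bar\beta_j)-(N+\nu).
\end{equation}

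\subsection{The moduli space metric}
Because $\Lambda$ is a critical value, we may hold $t$ fixed when differentiating it. Using \eqref{BS} and \eqref{key},
\begin{equation}\label{dLambda}
\frac{\partial\Lambda}{\partial z_r}=L\left(\frac{|p|^2}{z-z_r}\right)
=\left\langle\rho\,\frac{\bar z}{1-z_r\bar z}\right\rangle
=\sum_i\frac{\bar\beta_i}{1-z_r\bar\beta_i}.
\end{equation}
The last step is Poisson's formula. Indeed $\bar z/(1-z_r\bar z)$ is harmonic in the disc and vanishes at the origin, and $\rho-\nu$ is the sum of the Poisson kernels at the $\beta_i$.

By \eqref{Lambda}, the function $K$ in \eqref{K} equals $2\Lambda+\sum_{r,s}\log(1-z_r\bar z_s)$ up to a constant. So \eqref{b} becomes
\[
\frac{b_r}2=\frac\alpha{z_r}+\sum_{s\neq r}\frac1{z_r-z_s}-\frac{2\bar z_r}{1-|z_r|^2}+\frac{\partial K}{\partial z_r}.
\]
Insert the conjugate of this into \eqref{samols}. The first two terms drop out, and the third cancels $\Omega(z_r)\delta_{rs}$. We obtain
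\begin{equation}\label{main}
g_\alpha=4\pi\sum_{r,s}\frac{\partial^2K}{\partial z_r\,\partial\bar z_s}\,dz_r\,d\bar z_s
\end{equation}
for distinct non-zero positions. In terms of the power sums $Z_n=\sum_rz_r^n$ we have $\sum_{r,s}\log(1-z_r\bar z_s)=-\sum_{n\geq1}|Z_n|^2/n$, so $K$ is smooth on $\M$. The metric is smooth by section \ref{metrics}. By continuity, \emph{$4\pi K$ is a K\"ahler potential for $g_\alpha$ on all of $\M$.} This proves the main result.

The second derivatives can also be written without differentiating the $\beta_i$. Let $I_j$ be the square matrix with entries $(I_j)_{mn}=\delta_{m-n,j}$, of whichever size is needed. For $|j|,|k|\leq N$ put
\[
\Gamma_{jk}=-\frac{\partial^2\Psi}{\partial t_j\,\partial t_{-k}}
=\nu\tr\big(T^{-1}I_jT^{-1}I_{-k}\big)-\alpha\tr\big(\hat T^{-1}I_j\hat T^{-1}I_{-k}\big).
\]
This matrix is positive definite. Write $q\bar p=\sum_ju_jz^j$ on the circle. Differentiating the critical point equation gives $\sum_k\Gamma_{jk}\,\partial_qt_{-k}=-u_j$. Applying $\partial_q$ to $\bar\partial_q\Lambda=-L(p\bar q)=-\sum_k\bar u_kt_{-k}$ then yields
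\begin{equation}\label{matrix}
g_\alpha(q,q)=8\pi\left(u^\dagger\Gamma^{-1}u-L(|q|^2)\right)-g_\infty(q,q)
\end{equation}
at every point of $\M$, where
\begin{equation}\label{ginf}
g_\infty=4\pi\sum_{n\geq1}\frac{|dZ_n|^2}n=4\pi\sum_{r,s}\frac{dz_r\,d\bar z_s}{(1-z_r\bar z_s)^2}.
\end{equation}

The K\"ahler form can be expressed through the $\beta_i$ alone. With $B_n=\sum_i\beta_i^n$, equation \eqref{dLambda} reads
\begin{equation}\label{dK}
\partial K=\sum_{n\geq1}\frac1n(2\bar B_n-\bar Z_n)\,dZ_n .
\end{equation}
The form $\omega=-2\pi i\,d\partial K$ is real. Taking its real part gives
\[
\omega=2\pi i\sum_{n\geq1}\frac1n\Big(dB_n\wedge d\bar B_n-d(B_n-Z_n)\wedge d(\bar B_n-\bar Z_n)\Big).
\]
Let $\psi(\theta)=\arg h(e^{i\theta})$, so that $\psi'=\rho$. For $n\geq1$, Poisson's formula gives $\langle z^n\rho\rangle=B_n$, and \eqref{key} gives $\langle z^n\log\rho\rangle=(B_n-Z_n)/n$. By Parseval's identity,
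\begin{equation}\label{vir}
\omega=\frac12\int_0^{2\pi}\left(d\psi\wedge d\psi'-\frac{d\psi'\wedge d\psi''}{\psi'^2}\right)d\theta ,
\end{equation}
where the exterior derivatives inside the bracket act on $\M$. Up to normalisation, this is the symplectic form of a Virasoro coadjoint orbit \cite{AS,StW}, evaluated on the boundary map of the vortex solution.

\subsection{Examples}\label{examples}
Write $p=z^N+p_1z^{N-1}+\dots+p_N$. When all vortices sit on the impurity, $P=p=z^N$ and $T$ is $N+\nu$ times the identity. Then $\Gamma_{jk}=\delta_{jk}(N+\nu-|k|)/(N+\nu)^2$, and \eqref{matrix} gives
\begin{equation}\label{origin}
g_\alpha\big|_{p=z^N}=4\pi\sum_{k=1}^Nk\,\frac{N+\nu+k}{N+\nu-k}\,|dp_k|^2 .
\end{equation}
The term $k=N$ diverges as $\alpha\to-1$.

This shows that the range of $\alpha$ in section \ref{limit} is sharp. Take $S\geq0$ with $\int S\,d^2x\geq4\pi$. For each $\alpha'\in(-1,0)$, a smaller multiple of $S$ has strength $\alpha'$. By \eqref{mono} and section \ref{limit}, the lower limit of the metrics of $\sigma_\epsilon$ is at least $g_{\alpha'}$. By \eqref{origin} these metrics diverge at $p=z^N$. The corresponding threshold for point sources in equations of Liouville type was found by V\'azquez \cite{V}.

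Next take a regular polygon $p=z^N-\zeta$, and put $x=|\zeta|^2$. For $P=z^N-a$, equation \eqref{key} says that $\nu a=c\zeta$ and $N+\nu+(\nu-N)|a|^2=c(1+x)$. The solution with $|a|<1$ is
\[
c=\frac{2\nu(N+\nu)}{\nu(1+x)+\Delta},\qquad\Delta=\sqrt{\nu^2(1-x)^2+4N^2x}.
\]
We compute the metric in all $N$ directions at this point, taking $\zeta\geq0$. By cyclic symmetry the directions $q=z^j$ are orthogonal. Put $k=N-j$. For $0<k<N$ the symmetry also gives $\partial_qc=0$, $\partial_qP=A_kz^j$ and $\partial_q\bar P=A_k'\bar z^k$ for some constants $A_k,A_k'$. If $P=\sum_mP_mz^m$, the left side of \eqref{key} is $\sum_{m,n}(m+n+\nu-N)P_m\bar P_nz^{m-n}$. The coefficients of $z^{-k}$ and $z^j$ in the linearised equation are
\[
(\nu+j)A_k-a(\nu-j)A_k'=c,\qquad(\nu+k)A_k'-a(\nu-k)A_k=-\nu a,
\]
so that
\[
A_k=\frac{c(\nu+k)-\nu a^2(\nu-j)}{(\nu+j)(\nu+k)-a^2(\nu-j)(\nu-k)}.
\]
For $k=N$ we have $A_N=dy/dx$, where $y=a\bar\zeta$ solves $(\nu-N)y^2-\nu(1+x)y+(N+\nu)x=0$. This gives the same expression with $j=0$.

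Expanding $q/p$ and $\partial_qP/P$ at infinity shows that $\partial_qZ_n=-n\zeta^l$ and $\partial_qB_n=-nA_ka^l$ when $n=k+lN$, and that both vanish otherwise. Summing the series obtained from \eqref{dK} gives
\begin{equation}\label{polygon}
g_\alpha\big|_{p=z^N-\zeta}=4\pi\sum_{k=1}^N\left(2A_k\frac{k+(N-k)y}{(1-y)^2}-\frac{k+(N-k)x}{(1-x)^2}\right)|dp_k|^2 .
\end{equation}
The quadratic equation for $y$ implies $2Ny/(1-y)=(2Nx+\Delta)/(1-x)-\nu$. The coefficient of $|dp_N|^2$ is therefore
\[
4\pi\frac d{dx}\left(\frac{Nx+\Delta}{1-x}\right)=\frac{4\pi N}{(1-x)^2}\left(1+\frac{2N(1+x)}\Delta\right).
\]
With $\zeta=z_1^N$ this is the metric of \cite{KS,CKM}. The other $N-1$ terms of \eqref{polygon} describe motions which break the cyclic symmetry.

\subsection{Strong impurities and completeness}\label{strong}
As $\alpha\to\infty$ the impurity becomes a magnetic bag \cite{Su}. For one vortex this limit was analysed in \cite{CKM}. For general $N$, divide \eqref{key} by $\nu$. The polynomial $p$ is determined by $Z_n=B_n-n\langle z^n\log(\rho/\nu)\rangle$ for $1\le n\leq N$. It is thus a smooth function of $P$ and $1/\nu$, and it equals $P$ at $1/\nu=0$. By the inverse function theorem and the uniqueness of $P$, we have $P\to p$ locally uniformly with all derivatives. Then \eqref{dK} shows that $g_\alpha\to g_\infty$. So \emph{\eqref{ginf} is the metric for $N$ vortices deep inside the bag.} It is not a product metric, so the vortices still interact there.

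By \eqref{mono}, $g_\alpha$ decreases as $\alpha$ increases, and hence $g_\alpha\geq g_\infty$ for every $\alpha>-1$. Now $g_\infty/4\pi$ is induced by the map $p\mapsto(Z_n/\sqrt n)_{n\geq1}$ into Hilbert space, and
\[
\sum_n\frac{|Z_n|^2}n=-\sum_{r,s}\log|1-z_r\bar z_s|\geq-\sum_r\log(1-|z_r|^2)-N^2\log2 .
\]
On a $g_\alpha$-bounded set the left side is bounded, so the vortices stay in a compact part of the disc. Therefore \emph{$g_\alpha$ is complete.}

\section{Absence of bound orbits}
Let $X$ again be flat or hyperbolic, with a delta-function impurity of strength $\alpha>-1$. For impurity-free vortices on flat space, Li and Orriols \cite[Lemma 2.8]{LO} proved that the moment map for rotations is strictly convex, by differentiating the metric along dilations. We obtain the same conclusion in our setting from \eqref{min}.

For $0<\tau\leq1$ let $D_\tau p(z)=\tau^Np(z/\tau)$, and let $\xi$ be the vector field on $\M$ generating these dilations. Write $f_\tau$ for the solution with polynomial $D_\tau p$, and set
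\[
\lambda_\tau(z)=f_\tau(\tau z)+\log\left(\tau^2\Omega(\tau z)\right).
\]
With $\kappa=1$ on the plane and $\kappa=0$ on the disc, \eqref{taubes} gives
\[
\nabla^2\lambda_\tau=e^{\lambda_\tau}-\kappa\tau^2+4\pi\alpha\,\delta^2(z)+4\pi\sum_r\delta^2(z-z_r).
\]
For $\tau<1$ the difference $\lambda_\tau-\lambda_1$ is continuous on $X$ and subharmonic where it is positive. At infinity it tends to $2\log\tau$ on the plane and to $-\infty$ on the disc. Hence $\lambda_\tau\leq\lambda_1$.

It follows that $\gamma=\partial_\tau\lambda_\tau|_{\tau=1}$ is non-negative. Away from the sources it solves $(-\nabla^2+e^{\lambda_1})\gamma=2\kappa$. It is not identically zero on the plane, since $\kappa=1$. On the disc $\gamma\to\infty$ as $|z|\to1$, because $f$ is smooth in $z$ and $p$ up to the boundary while $\partial_{|z|}\log\Omega$ diverges. By the strong maximum principle, $\gamma>0$ away from the sources.

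Let $\eta$ be the minimiser in \eqref{min}, extended by zero outside $X$. Then $\eta(z/\tau)$ is a competitor in \eqref{min} for the image of $q$ under $D_\tau$. The derivative term in $E$ is scale invariant, so
\[
(g_\alpha-D_\tau^*g_\alpha)(q,q)\geq\int_X\left(e^{\lambda_1}-e^{\lambda_\tau}\right)|\eta|^2\,d^2x .
\]
Dividing by $1-\tau$ and using Fatou's lemma, we find
\begin{equation}\label{lie}
(\mathcal L_\xi g_\alpha)(q,q)\geq\int_X\gamma\,\Omega e^f|\eta|^2\,d^2x>0\qquad\text{for }q\neq0 .
\end{equation}

Rotations are holomorphic isometries generated by $i\xi$, and the dilations contract $\M$ to a point. Since $g_\alpha$ is K\"ahler, $\xi$ is the gradient of a moment map $J$. The Hessian of $J$ is $\frac12\mathcal L_\xi g_\alpha$, which is positive definite by \eqref{lie}. On the disc, \eqref{dK} and Parseval's identity give $J$ explicitly:
\[
J=2\pi\sum_rz_r\frac{\partial K}{\partial z_r}=\pi\left\langle\rho^2-\frac{\rho'^2}{\rho^2}\right\rangle-\pi(N+\nu)^2,
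\]
where the prime denotes $d/d\theta$.

The sublevel sets of $J$ are compact. On the disc this holds because $J$ is a strictly convex function on a complete manifold, with a critical point at $p=z^N$. On the plane the flow of $\xi$ exists for all time. Along it $J$ grows at the rate $|\xi|^2$, which increases by \eqref{lie}. Every non-constant flow line crosses the compact set $\max_r|z_r|=1$, so $J\to\infty$ as $\max_r|z_r|\to\infty$.

Now take a non-constant geodesic defined for all positive time. Along it $J$ is strictly convex. If $J$ did not tend to $+\infty$ it would be non-increasing, and the geodesic would stay in a compact set. There the second derivative of $J$ has a positive lower bound, which is a contradiction. A geodesic which cannot be continued for all time leaves every compact set in any case.

We conclude that \emph{along every non-constant maximal geodesic of $g_\alpha$, the distance from the impurity to the farthest vortex tends to infinity in both time directions.} In particular there are no periodic or bounded orbits, for any $N$, even when the impurity has negative strength.

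\section{Conclusion}
We have found the metric for any number of hyperbolic vortices in arbitrary positions, with a delta-function impurity of any strength $\alpha>-1$. The polygon metrics of \cite{KS,CKM} are its restriction to one complex curve, and $\alpha=0$ gives the impurity-free $N$-vortex metric. Further impurities of positive integer strength are included by holding some of the $z_r$ fixed in \eqref{K}. On both flat and hyperbolic space we proved that the delta-function metric is the limit of the metrics of smooth impurities, and that it has no bound orbits.

Several questions remain. Our formula does not cover two impurities of non-integer strength, since the ansatz \eqref{exact} then fails. For $\alpha\leq-1$ we have shown divergence only when all vortices lie on the impurity, and have not determined the limit elsewhere. Section 4 concerns the geodesic approximation, and shows only that the farthest vortex escapes. It would be interesting to use \eqref{matrix} to describe the final states of multi-vortex scattering, and to study the quantisation of hyperbolic vortices through \eqref{vir}.

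\end{document}
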